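\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{terminology}[theorem]{Terminology}
\numberwithin{equation}{theorem}

\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ol}{\overline}
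\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Non-K\"ahler families of general type]{Boundedness and hyperbolicity for non-K\"ahler families of manifolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shafarevich conjecture, Viehweg hyperbolicity, Arakelov inequality, Moishezon manifolds, good reduction}
\subjclass[2020]{14D06, 14D07, 14J10, 32G05, 32J18}

\begin{abstract}
We prove Shafarevich boundedness and Viehweg hyperbolicity for arbitrary proper holomorphic submersions with fibers of general type over a quasi-projective base. Neither the fibers nor the total space are assumed to be K\"ahler or algebraic. We also prove an Arakelov inequality, with the optimal constant, in which a singular fiber is counted only if no bimeromorphic change of the family near that fiber removes it.
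\end{abstract}

\maketitle

\section{Introduction and main results}

By the theorems of Parshin \cite{Par68} and Arakelov \cite{Ara71}, non-isotrivial smooth families of curves of genus $g\geq2$ over a fixed curve are bounded, and they exist only if the base is hyperbolic. Both statements have been extended to higher dimensions. Boundedness is due to Bedulev--Viehweg \cite{BV00} and Kov\'acs--Lieblich \cite{KL10} for canonically polarized fibers. For other polarized families see Ascher--Taji \cite{AT24} and Shentu \cite{She26a,She26b}. Hyperbolicity over curves was proved by Migliorini \cite{Mig95}, Kov\'acs \cite{Kov00} and Viehweg--Zuo \cite{VZ01}. Over higher dimensional bases it is Viehweg's conjecture, proved by Viehweg--Zuo \cite{VZ02} and Campana--P\u{a}un \cite{CP19}, and by Popa--Schnell \cite{PS17} for non-minimal fibers.

These results concern projective morphisms. For curves this is no restriction. In higher dimension it is one: a smooth family of surfaces of general type need not be projective, and from dimension three on its fibers need not be K\"ahler. In this article we show that the projectivity assumption can be dropped.

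By a \emph{family of general type} we mean a proper holomorphic submersion $f\colon X\to V$ of connected complex manifolds whose fibers are connected, of dimension $n\geq1$, and have big canonical bundle. When $V$ is quasi-projective, we do not assume that $f$ extends to a compactification. The fibers are Moishezon, so they have canonical models, and they all have the same canonical volume (Proposition~\ref{prop:model}).

\begin{theorem}\label{thm:bounded}
Let $V$ be a smooth quasi-projective variety. The families of general type over $V$ whose fibers have fixed dimension and fixed canonical volume form a birationally bounded set.
\end{theorem}

\begin{definition}
A set of families over $V$ is \emph{birationally bounded} if there are a scheme $T$ of finite type and a projective morphism $\cY\to T\times V$ such that each member of the set is bimeromorphic over $V$ to $\cY_{\{t\}\times V}$, for some closed point $t\in T$.
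\end{definition}

In particular all these families are bimeromorphically algebraic. This is the first part of our second result.

\begin{theorem}\label{thm:hyp}
Let $f\colon X\to V$ be a family of general type over a smooth quasi-projective variety.
\begin{enumerate}
\item The canonical models of the fibers form a flat projective algebraic family $X^c\to V$, which is bimeromorphic to $X$ over $V$.
\item If the moduli map of $X^c\to V$ is generically finite, then $V$ is of log general type.
\end{enumerate}
\end{theorem}

\subsection{Background and outline of the argument}
The results do not reduce to the projective case by a change of model. The family $X^c$ is projective, but its fibers have canonical singularities, and such families are neither bounded nor hyperbolic. Lefschetz pencils of surfaces and their base changes show this. Resolving $X^c$ does not help either.

\begin{example}[after Atiyah \cite{Ati58}]
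Take a Lefschetz pencil of surfaces of degree $d\geq5$ in $\bP^3$, and pull it back to the double cover $C\to\bP^1$ branched at its $d(d-1)^3$ critical values. A small resolution of the resulting nodal threefold is a family of general type over $C$. It is not bimeromorphic over $C$ to a smooth projective family. Indeed, the relative minimal model of such a family would be a projective small resolution. But the generic fiber has Picard number one, so every line bundle has degree zero on the exceptional curves.
\end{example}

Some classes of projective families with singular fibers are treated in \cite{Kov02,Par22}. We are not aware of a result covering non-K\"ahler fibers.

\subsubsection{A local form of the Viehweg--Zuo construction}
Following \cite{VZ01}, we take the $m$-th root $\sigma$ of a relative $m$-canonical form and apply to it the Higgs field $\theta$ of the resulting cyclic cover. The Hodge norms of the classes $\theta^q\sigma$ depend only on the bimeromorphic class of the family. So we can do Hodge theory on a projective model with many singular fibers. To estimate the norms near one of these fibers, we use any smooth model defined near that fiber (Lemma~\ref{lem:key}). Only the coherent cohomology of the smooth model enters, so it need not be K\"ahler.

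\subsubsection{Further consequences: good reduction}
Different smooth models may be used at different points, and this gives stronger statements in the algebraic setting. A \emph{fiber space} is a surjective morphism of smooth projective varieties with connected fibers.

\begin{definition}
A fiber space $g\colon Y\to B$ has \emph{good reduction} at $b\in B$ if, over some Euclidean neighborhood of $b$, it is bimeromorphic to a proper holomorphic submersion.

Suppose that $B=C$ is a curve. For $p\in C$, let $e_p\in\{1,2,\dots,\infty\}$ be the least $e$ such that $g$ acquires good reduction at $p$ after the local base change $t=x^e$. We set
\[
\chi(g)=\deg K_C+\sum_{p\in C}\Big(1-\frac1{e_p}\Big).
\]
\end{definition}

\begin{theorem}\label{thm:arakelov}
Let $g\colon Y\to C$ be a fiber space of relative dimension $n$ over a curve. Let $C'\to C$ be a finite cover of degree $d$, and let $g'\colon Y'\to C'$ be a semistable fiber space birational to the base change of $g$. For every $m\geq1$ and every nonzero subsheaf $\sA\subseteq g'_*\omega^m_{Y'/C'}$ we have
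\[
\frac{\deg\sA}{\rank\sA}\ \leq\ \frac{nm}{2}\cdot d\cdot\max\{0,\chi(g)\}.
\]
\end{theorem}

When all singular fibers of a semistable projective model are counted, this is the inequality of Viehweg--Zuo \cite{VZ06}. Equality holds for semistable modular families of elliptic curves and their fiber powers.

\begin{theorem}\label{thm:viehweg}
Let $g\colon Y\to B$ be a fiber space with $\Var(g)=\dim B>0$ whose geometric generic fiber has a good minimal model. Let $D\subset B$ be a simple normal crossing divisor. Assume that $g$ has good reduction on $B\setminus D$, outside a closed algebraic subset of codimension at least two. Then $K_B+D$ is big.
\end{theorem}

Here $\Var$ is the birational variation of \cite{Vie83}. Theorem~\ref{thm:viehweg} applies, for example, to smooth proper morphisms of algebraic spaces whose fibers have good minimal models, in every Kodaira dimension.

\subsection{Organization}
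Section~\ref{sec:norms} introduces the Hodge norms and proves the local estimate. Theorems~\ref{thm:arakelov} and~\ref{thm:viehweg} are proved in Section~\ref{sec:good}. In Section~\ref{sec:moduli} we construct the moduli map of a family of general type and extend it across punctures. Theorems~\ref{thm:bounded} and~\ref{thm:hyp} are proved in Section~\ref{sec:proofs}.

\section{Hodge norms of pluricanonical forms}\label{sec:norms}

We work over $\mathbb C$. We write $\Delta$ for a disc centered at $0$ and $\Delta^*$ for the punctured disc. A proper holomorphic map is \emph{Moishezon} if, locally on the base, it is bimeromorphic to a projective morphism.

\begin{terminology}
A function $\varphi\geq0$ on $\Delta^*$ is \emph{moderate} if $\varphi(t)=O(|t|^{-\eps})$ as $t\to0$, for every $\eps>0$.

If $\varphi$ is moderate and $\log\varphi$ is subharmonic, then $\log\varphi$ extends to a subharmonic function on $\Delta$. To see this, apply the maximum principle to $\log\varphi+\eps\log|t|$.
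\end{terminology}

\begin{fact}\label{fact:vhs}
Let $(E=\bigoplus E^{p,q},\theta)$ be the Higgs bundle of a polarized variation of Hodge structure on a manifold $B^\circ$, with its Hodge norm.
\begin{enumerate}
\item If $w$ is a local holomorphic section of $E$ with $\theta w=0$, then $\log\|w\|$ is plurisubharmonic. This follows from Griffiths' curvature formula; see \cite{Zuo00}.
\item Suppose that $B^\circ=(\Delta^*)^a\times\Delta^b$. For a holomorphic vector field $\xi$ on $\Delta^{a+b}$ tangent to the removed hyperplanes, the operator norm of $\theta(\xi)$ is bounded near $0$. This is the distance decreasing property of period maps \cite{Sch73}.
\item Suppose in addition that the monodromy is unipotent. Near $0$, the norm of a holomorphic section of Deligne's canonical extension is bounded by a power of $\prod_{i\leq a}\big|\log|t_i|\big|$ \cite{Sch73,CKS86}.
\end{enumerate}
\end{fact}

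\subsection{The functions $N_q$}

\begin{setup}\label{setup:cover}
Let $g\colon Y\to B$ be a surjective Moishezon morphism of connected complex manifolds, with connected $n$-dimensional general fiber. Let $0\neq s\in H^0(Y,\omega^m_{Y/B})$. The cyclic cover $\{z^m=s\}$ in the total space of $\omega_{Y/B}$ is Moishezon over $B$. It may be reducible, and we keep all its components.

By Hironaka's theorems, locally over $B$ this cover has a resolution $W$ such that $h\colon W\to B$ is projective. In the algebraic case we choose $W$ globally. Let $B^\circ$ be the complement of a nowhere dense analytic subset such that, over $B^\circ$, both $g$ and $h$ are submersions, $s_b\neq0$, and $W_b$ is a resolution of the cyclic cover of $Y_b$.

Over $B^\circ$, the tautological section $z$ defines a relative $n$-form $\sigma$ on $W$. Let $(E,\theta)$ be the Higgs bundle of the primitive part of $R^nh_*\mathbb Q$, so that $\sigma$ is a section of $E^{n,0}$.
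\end{setup}

\begin{definition}
For $q\geq0$ and a tangent vector $\xi$ of $B^\circ$, set
\[
N_q(s,\xi)=\|\theta(\xi)^q\sigma\|.
\]
We write $N_0(s)$ when $q=0$.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold wherever the functions involved are defined.
\begin{enumerate}
\item $N_q$ depends only on the bimeromorphic class of $(Y,s)$ over $B$. It is compatible with base change along holomorphic maps to $B^\circ$.
\item $N_q(\phi s,c\,\xi)=|\phi|^{1/m}|c|^qN_q(s,\xi)$ for a holomorphic function $\phi$ on $B$ and $c\in\mathbb C$. Moreover, $N_0(s)^2$ is a constant multiple of $\int_{Y_b}|s|^{2/m}$.
\item Suppose that $B$ is a curve and that $\xi\neq0$ is a holomorphic vector field on $B^\circ$. Let $k\leq n$ be the largest integer with $N_k(s,\xi)\not\equiv0$. Then $\log N_k(s,\xi)$ and $\sum_{q=0}^k\log N_q(s,\xi)$ are subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
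(1) A primitive class $\alpha\in H^{p,n-p}(W_b)$ has squared Hodge norm $|\int_{W_b}\alpha\wedge\ol\alpha|$, independently of the polarization. Any two choices of $W$, also for bimeromorphic choices of $Y$, are dominated by a third. Over a dense open subset of $B$, pullback to the third is a morphism of variations of Hodge structure that preserves $\sigma$ and the intersection form. So the two functions agree there, and by continuity wherever both are defined. Compatibility with base change is clear.

(2) Locally on $\{\phi\neq0\}$, a choice of $\phi^{1/m}$ identifies the two cyclic covers and multiplies $\sigma$ by $\phi^{1/m}$. The Higgs field is $\sO_B$-linear, which gives the first formula. The second follows by integrating over the $m$ sheets of the cover.

(3) Write $\theta$ for $\theta(\xi)$. The section $\theta^k\sigma$ of $E$ is killed by the Higgs field. So is the section $\sigma\wedge\theta\sigma\wedge\dots\wedge\theta^k\sigma$ of $\bigwedge^{k+1}E$. The norm of the latter is $\prod_qN_q$, since its factors have distinct Hodge types. Now apply Fact~\ref{fact:vhs}(1).
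\end{proof}

\begin{notation}[Twisted forms]\label{not:twist}
Let $\lambda$ be a hermitian line bundle on $B$, and let $s$ be a section of $\omega^m_{Y/B}\otimes g^*\lambda^{-1}$. We set
\[
N_q(s,\xi)=|e|^{-1/m}N_q(s\otimes e,\xi),
\]
where $e$ is a local generator of $\lambda$. By Lemma~\ref{lem:basic}(2), this is independent of $e$.
\end{notation}

\begin{notation}[Determinants]\label{not:det}
Let $s_1,\dots,s_r$ be relative $m$-canonical forms that are linearly independent on the general fiber. Over the smooth locus of $g$, the determinant $\det(\pr_j^*s_i)$ is a nonzero relative $m$-canonical form on the $r$-fold fiber power of $Y$. It depends only on $s_1\wedge\dots\wedge s_r$. Expanding it gives
\begin{equation}\label{eq:det}
\int_{Y_b^r}\big|\det(\pr_j^*s_i)\big|^{2/m}\leq c(r,m)\prod_{i=1}^r\int_{Y_b}|s_i|^{2/m}.
\end{equation}
\end{notation}

\subsection{Estimates near a special fiber}

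\begin{lemma}\label{lem:growth}
Let $g\colon Y\to\Delta$ be proper and flat, with $Y$ normal and $Y_0$ reduced.
\begin{enumerate}
\item If $g$ is semistable or a submersion, and $s\in H^0(Y,\omega^m_{Y/\Delta})$, then $\int_{Y_t}|s|^{2/m}$ is moderate.
\item If $s$ is a section of $\omega^{[m]}_{Y/\Delta}$ over $\Delta^*$ and $\int_{Y_t}|s|^{2/m}$ is moderate, then $s$ extends to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a chart where $t=w_0\cdots w_j$, the integral in (1) is $O(|\log|t||^j)$.

For (2), write $s=\phi(w,t)(dw_1\wedge\dots\wedge dw_n)^m$ near a smooth point of $Y_0$. The sub-mean value inequality in $w$ gives $|\phi|=O(|t|^{-1/2})$, locally uniformly in $w$. So $\phi$ is holomorphic across $t=0$. The remaining points of $Y_0$ have codimension at least two in $Y$.
\end{proof}

The next lemma contains the main use of smoothness. The comparison of Higgs fields in its proof is that of Viehweg--Zuo \cite{VZ01}.

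\begin{lemma}[Local estimate]\label{lem:key}
Let $f\colon X\to\Delta$ be a Moishezon submersion with connected fibers, and let $x$ be the coordinate of $\Delta$. Let $(\Delta',0)\to(\Delta,0)$ be a non-constant map of discs, and set $X'=X\times_\Delta\Delta'$. Regard $\partial_x$ as a meromorphic vector field on $\Delta'$. Then, for every nonzero $s\in H^0(X',\omega^m_{X'/\Delta'})$ and every $q$, the function $N_q(s,\partial_x)$ is moderate at $0\in\Delta'$.
\end{lemma}

\begin{proof}
We may shrink $\Delta'$ and replace it by a ramified cover. By semistable reduction \cite{KKMS73}, we may then assume that $h\colon W\to\Delta'$ in Set-up~\ref{setup:cover} is projective and semistable, and smooth away from $0$. Let $\pi\colon W\to X$ be the induced map, and put $L=\omega_{X/\Delta}$. The tautological section $z$ is a holomorphic section of $\pi^*L$.

Pulling back forms and multiplying by $z$ gives maps
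\[
\pi^*\big(\Omega^p_{X/\Delta}\otimes L^{-1}\big)\longrightarrow\Omega^p_{W/\Delta'}(\log W_0).
\]
They induce
\[
\rho\colon H^q\big(X,\Omega^p_{X/\Delta}\otimes L^{-1}\big)\longrightarrow H^0\big(\Delta',R^qh_*\Omega^p_{W/\Delta'}(\log W_0)\big).
\]
The section $1$ of $\Omega^n_{X/\Delta}\otimes L^{-1}=\sO_X$ satisfies $\rho(1)=\sigma$.

Since $f$ is a submersion, the sequences
\[
0\to\Omega^{p-1}_{X/\Delta}\otimes L^{-1}\xrightarrow{\,dx\wedge\,}\Omega^p_X\otimes L^{-1}\to\Omega^p_{X/\Delta}\otimes L^{-1}\to0
\]
are exact on all of $X$. Let $\delta$ denote their connecting homomorphisms. Away from $0\in\Delta'$, pullback and multiplication by $z$ map these sequences to
\[
0\to\Omega^{p-1}_{W/\Delta'}\xrightarrow{\,dx\wedge\,}\Omega^p_W\to\Omega^p_{W/\Delta'}\to0.
\]
The connecting homomorphism of the last sequence is $\pm\theta(\partial_x)$ \cite[\S1]{Kat72}. Hence
\[
\theta(\partial_x)^q\sigma=\pm\rho(\delta^q1)
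\]
away from $0$.

The right-hand side is a holomorphic section of $R^qh_*\Omega^{n-q}_{W/\Delta'}(\log W_0)$ on the whole disc. By Steenbrink \cite{Ste76}, this sheaf is a graded piece of the Hodge filtration on the canonical extension of $R^nh_*\mathbb C$. Lift the section locally to that extension. Its norm is at most the norm of the lift, which is moderate by Fact~\ref{fact:vhs}(3).
\end{proof}

\section{Fiber spaces with good reduction}\label{sec:good}

\subsection{Proof of Theorem~\ref{thm:arakelov}}
As in \cite{VZ06}, the constant comes from the determinant of the Higgs subsheaf generated by $\sigma$.

Let $r=\rank\sA$. Choose a nonzero rational section $e$ of $\det\sA$ and a nonzero rational vector field $\xi$ on $C'$. By Notation~\ref{not:det}, over a dense Zariski open subset of $C'$ the section $e$ defines an $m$-canonical form $s_e$ on the $r$-fold fiber power of $Y'$. Let $k\leq rn$ be the largest integer with $N_k(s_e,\xi)\not\equiv0$. By Lemma~\ref{lem:basic}(3), the function
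\[
u=\sum_{q=0}^k\log N_q(s_e,\xi)
\]
is subharmonic outside a finite subset of $C'$. It is not identically $-\infty$.

Let $p'\in C'$ lie over $p\in C$, with local coordinates $y$ and $t$. Consider the possibly multivalued vector field
\[
\xi_0=t^{1-1/e_p}\partial_t.
\]
Set $a_{p'}=\ord_{p'}(e)$ and $b_{p'}=\ord_y(\xi/\xi_0)\in\mathbb Q$. These numbers vanish for almost all $p'$, and
\begin{equation}\label{eq:sums}
\sum_{p'}a_{p'}=\deg\sA,\qquad\sum_{p'}b_{p'}=-d\,\chi(g).
\tag{$*$}
\end{equation}

\begin{claim}\label{claim:moderate}
Let $s_1,\dots,s_r$ be a frame of $\sA$ at $p'$, and put $s=\det(\pr_j^*s_i)$. Then $N_q(s,\xi_0)$ is moderate at $p'$, for every $q$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:growth}(1), the integrals $\int|s_i|^{2/m}$ are moderate. So $N_0(s)$ is moderate, by \eqref{eq:det}.

If $e_p=\infty$, then $\xi_0$ is a unit times $y\partial_y$, and the claim follows from Fact~\ref{fact:vhs}(2).

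If $e_p<\infty$, put $t=x^{e_p}$, so that $\xi_0=\partial_x/e_p$. Let $X\to\Delta$ be a proper submersion bimeromorphic to the base change of $Y$. It is Moishezon. Choose a disc $\Delta'$ that covers both $\Delta$ and a neighborhood of $p'$. Away from the origin, the $s_i$ are holomorphic on $X\times_\Delta\Delta'$, by bimeromorphic invariance of pluricanonical forms. They extend across the origin by Lemma~\ref{lem:growth}(2). So $s$ is holomorphic on the base change of the $r$-fold fiber power of $X$. That fiber power is again a Moishezon submersion over $\Delta$. The claim follows from Lemmas~\ref{lem:key} and~\ref{lem:basic}(1).
\end{proof}

Put
\[
\nu_{p'}=\frac{k+1}{m}\,a_{p'}+\frac{k(k+1)}{2}\,b_{p'}.
\]
By Lemma~\ref{lem:basic}(2) and Claim~\ref{claim:moderate}, the function $u-\nu_{p'}\log|y|$ extends subharmonically across $p'$. So the Laplacian of $u$, as a distribution on $C'$, is at least $2\pi\sum\nu_{p'}\delta_{p'}$. Its total mass is zero, and therefore $\sum\nu_{p'}\leq0$. By \eqref{eq:sums},
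\[
\deg\sA\leq\frac{km}{2}\,d\,\chi(g)\leq\frac{rnm}{2}\,d\,\max\{0,\chi(g)\}.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:viehweg}}
We use two results. Kawamata \cite[Thm.~1.1]{Kaw85} proved that, for a fiber space of maximal variation whose geometric generic fiber has a good minimal model, the determinant of some relative pluricanonical direct image is big. Campana--P\u{a}un \cite[Thm.~7.11]{CP19} proved that $K_B+D$ is big if some positive tensor power of $\Omega^1_B(\log D)$ contains a big line bundle. As in \cite{VZ02,PS17}, we construct such a line bundle.

\smallskip
\noindent\emph{Step 1: The Higgs bundle.}
By semistable reduction in codimension one \cite[\S6]{Vie83}, there are a smooth finite cover $\tau\colon B'\to B$ and a fiber space $g'\colon Y'\to B'$, birational to the base change, that is semistable at the general point of every prime divisor. Choose $m$ such that $\lambda=\det g'_*\omega^m_{Y'/B'}$ is big, and let $r$ be the rank of this direct image.

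Fix an ample line bundle $A$ on $B$ and a nonzero map $\tau^*A^m\to\lambda^a$, for some $a>0$. The product of $a$ determinants as in Notation~\ref{not:det} then gives a section $s$ of $\omega^m\otimes\tau^*A^{-m}$ on the $ra$-fold fiber power of $Y'$, over a dense open subset of $B'$.

Take its $m$-th root in $\omega\otimes\tau^*A^{-1}$, and let $W$ be a resolution of this cyclic cover. Choose a dense Zariski open subset $B^\circ\subseteq B\setminus D$ over which $\tau$ is \'etale and the conditions of Set-up~\ref{setup:cover} hold. Let $(E,\theta)$ be the Higgs bundle of the primitive middle cohomology of the composite $W\to B$ over $B^\circ$. The tautological form is a map $\sigma\colon A\to E$. For a local generator $e$ of $A$,
\begin{equation}\label{eq:sheets}
\|\theta(\xi)^q\sigma(e)\|^2=\sum_{\tau_*\xi'=\xi}N_q(s\otimes e^m,\xi')^2.
\end{equation}

Let $k$ be the largest integer for which the algebraic map
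\[
\Theta=\theta^k\sigma\colon A\otimes\Sym^kT_{B^\circ}\longrightarrow E
\]
is nonzero. Its image is killed by $\theta$. Put $\sF=A\otimes\Sym^kT_B(-\log D)$.

\smallskip
\noindent\emph{Step 2: Local boundedness.}
Let $P\subseteq B\setminus B^\circ$ be a prime divisor. We show that $\|\Theta(w)\|$ is bounded near a general point of $P$, for each local section $w$ of $\sF$.

By Fact~\ref{fact:vhs}(1), $\log\|\Theta(w)\|$ is plurisubharmonic. So it suffices to show that $\|\Theta(w)\|$ is moderate on the general member of a family of parallel discs transverse to $P$. The maximum principle then bounds it by its values on the boundary circles of these discs, and the bound passes to all members by continuity.

Over a general transverse disc $\Delta$, each branch of $B'$ is a disc $\Delta'$ over which $g'$ is semistable. By Lemma~\ref{lem:growth}(1), the local sections of $g'_*\omega^m_{Y'/B'}$ have moderate integrals on $\Delta'$. Hence $\|\sigma(e)\|$ is moderate on $\Delta$. If $P\subseteq D$, we conclude by Fact~\ref{fact:vhs}(2).

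Suppose that $P\not\subseteq D$. Then $\sF$ is locally generated by sections $e\otimes\xi^k$, where $\xi$ is a constant vector field transverse to $P$. Take $\Delta$ to be a general integral disc of $\xi$. By hypothesis, $Y_\Delta$ is bimeromorphic to a proper submersion $X\to\Delta$. By Lemma~\ref{lem:growth}(2), the local sections of $g'_*\omega^m_{Y'/B'}$ are holomorphic on $X\times_\Delta\Delta'$. So $s\otimes e^m$ is holomorphic on its fiber power. Now apply Lemma~\ref{lem:key} to each term of \eqref{eq:sheets}.

\smallskip
\noindent\emph{Step 3: The big subsheaf.}
Let $\sQ$ be the torsion-free quotient of $\sF$ that agrees with the image of $\Theta$ over $B^\circ$. Let $l\geq1$ be its rank. Outside codimension two, $\det\sQ$ has local generators $w_1\wedge\dots\wedge w_l$ with $w_i\in\sF$. The function
\[
\log\|\Theta(w_1)\wedge\dots\wedge\Theta(w_l)\|
\]
is plurisubharmonic on $B^\circ$ and is not identically $-\infty$. By Step 2, it is locally bounded above outside codimension two. Plurisubharmonic functions extend across analytic sets of codimension two. So $\det\sQ$ has a singular metric of semi-negative curvature, and $(\det\sQ)^{-1}$ is pseudo-effective.

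Dualizing $\bigwedge^l\sF\to\det\sQ$, we obtain an injection
\[
A^l\otimes(\det\sQ)^{-1}\hookrightarrow\Omega^1_B(\log D)^{\otimes kl}
\]
of a big line bundle. Here $k>0$, since $\sO_B$ contains no big line bundle. Hence $K_B+D$ is big. \qed

\section{The moduli map of a family of general type}\label{sec:moduli}

\subsection{Stable varieties}

\begin{setup}\label{setup:moduli}
Fix $n$ and $v$. We recall the following from \cite{Kol23,Fuj18}. Stable varieties of dimension $n$ and volume $v$ form a proper Deligne--Mumford stack $\ol\cM$, with projective coarse space $\ol M$. It admits a finite surjection from a projective scheme. We fix $m$ and $\ell$ with the following properties, for every stable family $g\colon\cY\to B$ of this type.
\begin{enumerate}
\item The sheaf $\omega^{[m]}_{\cY/B}$ is invertible and relatively very ample. On each fiber, its sections generate its section ring, and its positive powers have no higher cohomology.
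\item The line bundle $(\det g_*\omega^{[m]}_{\cY/B})^{\ell}$ is functorially the pullback of a fixed very ample line bundle $\Lambda$ on $\ol M$.
\end{enumerate}
We give $\Lambda$ a Fubini--Study metric.

Canonical singularities are open in flat families \cite{Kaw99}. Thus canonical models form an open substack $\cM\subseteq\ol\cM$. The $m$-canonically embedded ones form a locally closed subset $H$ of a finite union of Hilbert schemes, and the universal family over the reduced scheme $H$ is stable.

We use two further facts. Fiber powers of stable families are stable \cite{BHPS13}. If a stable family over a smooth curve has canonical general fiber, then its total space has canonical singularities \cite[Ch.~2]{Kol23}.
\end{setup}

We need an upper bound for $N_q$ that applies to transcendental curves in the base of a stable family. For a simple normal crossing divisor $D=\sum D_i$ on a smooth projective variety $\ol Z$, let $s_i$ be the canonical section of $\sO(D_i)$. Choose smooth metrics with $|s_i|\leq1$, and put $s_D=\prod s_i$. Let $|\cdot|_{\log}$ be a hermitian metric on $T_{\ol Z}(-\log D)$.

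\begin{proposition}[Uniform estimate]\label{prop:uniform}
Let $\tau\colon B\to Z$ be a generically finite surjection of projective varieties. Let $g\colon\cY\to B$ be a stable family, of any dimension, with canonical general fiber and with $\omega^{[m]}_{\cY/B}$ invertible. Let $\lambda$ be a hermitian line bundle on $B$, a positive power of which is the pullback of a hermitian line bundle $\Lambda_Z$ on $Z$. Let $s\neq0$ be a section of $\omega^{[m]}_{\cY/B}\otimes g^*\lambda^{-1}$.

Then there are a resolution $\ol Z\to Z$ and a simple normal crossing divisor $D\subset\ol Z$ with the following properties. The complement $Z^\circ=\ol Z\setminus D$ maps isomorphically to an open subset of $Z$, over which $\tau$ is finite \'etale. The functions $N_q$ are defined on $B^\circ=\tau^{-1}(Z^\circ)$, and for every $\eps>0$ they satisfy
\[
N_q(s,\xi)\leq C_\eps\,|s_D|^{-\eps}\,|\tau_*\xi|_{\log}^q.
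\]
\end{proposition}

\begin{proof}
Choose a smooth dense open subset $Z^\circ$ over which $\tau$ is finite \'etale and $\lambda$ has a generator $e_0$. Shrink it so that the conditions of Set-up~\ref{setup:cover} hold over $B^\circ$ for the form $s\otimes e_0$ on a resolution of $\cY$. Let $\ol Z\to Z$ be a compactification of $Z^\circ$ with simple normal crossing boundary. The estimate is local on $\ol Z$.

Take a small polydisc whose coordinates $t_i$ are regular functions, with $D=\{t_1\cdots t_a=0\}$. Substitute $t_i=y_i^c$ for $i\leq a$, with $c$ sufficiently divisible. The cover $B^\circ$ then splits into sheets, and we fix one of them. On it we may assume that the monodromy is unipotent. We may also assume that a local generator of $\Lambda_Z$ is a power of a section $e$ of $\lambda$, and that $e=\phi^me_0$ for a holomorphic unit $\phi$. Then $N_0(s)$ is comparable to $\|\phi\sigma\|$.

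Let one coordinate $y_i$, with $i\leq a$, vary and keep the others fixed and general. The resulting punctured disc maps into an algebraic curve in $B$, and the map extends over the origin. The section $e$ extends to a generator of the pullback of $\lambda$. The pullback of $\cY$ has canonical singularities, also after any further base change. So $s\otimes e$ lifts to a holomorphic form on a semistable model. By Lemma~\ref{lem:growth}(1), $\|\phi\sigma\|$ is moderate on the disc.

Write $\phi\sigma$ in a frame of the canonical extension. By Fact~\ref{fact:vhs}(3), applied to the dual variation, its coefficients are moderate on all these discs. Their Laurent expansions therefore contain no negative powers of any $y_i$. Thus $\phi\sigma$ is a section of the canonical extension. Fact~\ref{fact:vhs}(3) gives the estimate for $q=0$, and Fact~\ref{fact:vhs}(2) then gives it for all $q$.
\end{proof}

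\subsection{Canonical models}
Results close to the next proposition are known; see \cite{Kol22,RT21}. We prove the form that we need.

\begin{proposition}\label{prop:model}
Let $f\colon X\to V$ be a family of general type over a connected complex manifold. Then all fibers have the same volume $v$. For $m$ as in Set-up~\ref{setup:moduli}, the sheaf $\sV=f_*\omega^m_{X/V}$ is locally free. The image $X^c\subseteq\bP(\sV)$ of the relative $m$-canonical map is flat over $V$ and bimeromorphic to $X$. Its fibers are the canonical models of the fibers of $f$.

In particular, $f$ is Moishezon and has a holomorphic moduli map $\gamma\colon V\to\ol M$. If $\dim V=1$, then $(\det\sV)^\ell\simeq\gamma^*\Lambda$ canonically.
\end{proposition}

\begin{proof}
\emph{Step 1: Comparison with a stable family.}
Suppose first that $V=\Delta$. The sheaves $f_*\omega^j_{X/\Delta}$ are locally free, and they all commute with restriction to $X_t$ for $t$ outside a countable set. These fibers have a common volume $v$, for which we choose $m$. The image $X^c$ is reduced and irreducible, hence flat over $\Delta$. Its very general fiber is the canonical model of $X_t$. So $X\dashrightarrow X^c$ is bimeromorphic.

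A trivialization of $\sV$ gives a holomorphic map from $\Delta$ to the Hilbert scheme. The Zariski closure of its image has a dense open subset contained in $H$. On a projective generically finite cover $B$ of this closure, the universal family extends to a stable family $g\colon\cY\to B$.

Fix a point of $\Delta$, say $0$. Near it, the map lifts to a map $\Delta'\to B$ with Zariski dense image, where $\Delta'$ is a ramified cover with coordinate $y$. Let $X'$, $\sV'$ and $g'\colon\cY'\to\Delta'$ be the pullbacks. After shrinking, the punctured disc maps into the locus where $\cY$ has canonical fibers and a simultaneous resolution. Over the punctured disc, $\cY'$ then has canonical singularities and is bimeromorphic to $X'$. So $\sV'$ and $g'_*\omega^{[m]}_{\cY'/\Delta'}$ agree there. We claim that
\begin{equation}\label{eq:lattice}
\sV'=g'_*\omega^{[m]}_{\cY'/\Delta'}\qquad\text{on all of }\Delta'.
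\end{equation}

The inclusion $\subseteq$ follows from Lemma~\ref{lem:growth}(1) for $X'$ and Lemma~\ref{lem:growth}(2) for $\cY'$. For the other inclusion, choose $\lambda$ such that $g_*\omega^{[m]}_{\cY/B}\otimes\lambda^{-1}$ is globally generated. Apply Proposition~\ref{prop:uniform}, with $Z=B$ and $q=0$, to finitely many generators. Since $\Delta'$ is Zariski dense in $B$, their integrals are moderate on $\Delta'$. By Lemma~\ref{lem:growth}(2), they extend to $X'$.

By \eqref{eq:lattice}, $\cY'$ and $X^c\times_\Delta\Delta'$ are flat subspaces of $\bP(\sV')$ that agree over the punctured disc. Hence they are equal. In particular $\cY'$ is bimeromorphic to $X'$.

\smallskip
\noindent\emph{Step 2: The special fiber.}
Let $F$ be a component of $\cY'_0$. Choose a section $s$ of $\sV'$ that does not vanish along $F$. The form $s\otimes dy^m$ is a pluricanonical form on the manifold $X'$, so it vanishes along every divisor that is exceptional over $X'$. Hence $F$ is the strict transform of $X_0$. Thus $\cY'_0$ is irreducible and bimeromorphic to $X_0$.

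All sections of $\omega^{[m]}_{\cY'_0}$ lift to $\sV'$, so they are holomorphic on $X_0$. They also generate $\omega^{[m]}_{\cY'_0}$. For a resolution $\mu\colon\widetilde F\to\cY'_0$, this gives
\[
\mu^*\omega^{[m]}_{\cY'_0}\subseteq\omega^m_{\widetilde F}.
\]
So the conductor is empty, and $\cY'_0$ is normal with canonical singularities. It is the canonical model of $X_0$. This proves the proposition over discs. The last assertion follows from \eqref{eq:lattice} and Set-up~\ref{setup:moduli}(2).

\smallskip
\noindent\emph{Step 3: Arbitrary base.}
Joining points of $V$ by chains of discs, we see that the volume and the numbers $h^0(X_b,\omega_{X_b}^{jm})$ are constant. By Grauert's theorem, the sheaves $f_*\omega^{jm}_{X/V}$ are locally free and commute with base change. By Set-up~\ref{setup:moduli}(1), the maps $\Sym^j\sV\to f_*\omega^{jm}_{X/V}$ are surjective. They define the required flat family $X^c$. Locally it is induced by a holomorphic map to $H$.
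\end{proof}

\subsection{Extension across punctures}
For polarized families with semi-ample canonical bundle, the following statement is due to Deng--Lu--Sun--Zuo \cite{DLSZ19}. Like them, we use a negatively curved metric obtained from the Viehweg--Zuo construction. As in \cite[\S4]{AT24}, positivity is transferred from one fixed family over a generically finite cover of a subvariety of the moduli space.

\begin{proposition}\label{prop:picard}
The moduli map $\gamma\colon\Delta^*\to\ol M$ of a family of general type $f\colon X\to\Delta^*$ extends holomorphically to $\Delta$.
\end{proposition}

\begin{proof}
Let $Z$ be the Zariski closure of $\gamma(\Delta^*)$. We may assume that $\dim Z>0$. Choose a projective generically finite cover $B\to Z$ induced by a stable family $g\colon\cY\to B$. Let $r$ be the rank of $g_*\omega^{[m]}_{\cY/B}$ and $\lambda$ its determinant, with the metric induced by $\Lambda$.

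The determinant of Notation~\ref{not:det} is a section $s$ of $\omega^{[m]}\otimes\lambda^{-1}$ on the $r$-fold fiber power of $\cY$. Let $(\ol Z,D)$ be given by Proposition~\ref{prop:uniform} for this section. We lift $\gamma$ to a map $\Delta^*\to\ol Z$ and keep the same name.

\smallskip
\noindent\emph{Step 1: Two descriptions of the norms.}
The determinant construction for $X$ gives functions
\[
n_q=N_q(\det,\partial_t)
\]
outside a discrete subset of $\Delta^*$. Here $\det f_*\omega^m_{X/\Delta^*}$ has the metric induced by $\gamma^*\Lambda$. By Lemma~\ref{lem:key}, the $n_q$ are moderate at every point of $\Delta^*$.

On $\gamma^{-1}(Z^\circ)$, the map $\gamma$ lifts locally to $B^\circ$. The pullback of $\cY$ and the family $X^c$ have isomorphic fibers, and their $\Isom$ space is finite over the base. So they are locally isomorphic outside a discrete set. Such an isomorphism preserves the determinant sections and the metrics.

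By Lemma~\ref{lem:basic}(1), $n_q$ is therefore locally the pullback of $N_q(s,\cdot)$. In particular, $n_q^2$ extends to a real-analytic function on $\gamma^{-1}(Z^\circ)$, and
\begin{equation}\label{eq:upper}
n_q\leq C_\eps\,|s_D\circ\gamma|^{-\eps}\,|\gamma'|^q_{\log}.
\end{equation}

Let $k$ be the largest integer with $n_k\not\equiv0$, and write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. By Lemma~\ref{lem:basic}(3), on $\gamma^{-1}(Z^\circ)$ we have
\begin{equation}\label{eq:curv}
dd^c\log n_k^2\geq\frac1{m\ell}\,\gamma^*c_1(\Lambda).
\end{equation}

\smallskip
\noindent\emph{Step 2: A negatively curved pseudometric.}
The pullback of $\Lambda$ to $\ol Z$ is big. So there are an ample line bundle $A$, an integer $b>0$, and a nonzero section $\eta$ of $\Lambda^b\otimes A^{-1}$ that vanishes along $D$. Give $A$ a metric whose curvature is a K\"ahler form $\omega_A$. Put
\[
a=\frac1{bm\ell},\qquad\beta=\frac{a}{2\max\{k,1\}},\qquad\psi=\sum_i|s_i|^{2\beta}.
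\]
On $Z^\circ$ we have
\[
dd^c|s_i|^{2\beta}=|s_i|^{2\beta}\Big(\beta^2\tfrac{i}{2\pi}\,\partial\log|s_i|^2\wedge\bar\partial\log|s_i|^2-\beta\,c_1(\sO(D_i))\Big).
\]
Hence, for small $\delta>0$, there is $c>0$ such that
\[
a\,\omega_A+\delta\,dd^c\psi\geq c\,\big(\omega_A+|s_D|^{2\beta}\omega_{\log}\big),
\]
where $\omega_{\log}$ is the form of the metric $|\cdot|_{\log}$.

Define
\[
u=\log n_k^2+a\log|\eta\circ\gamma|^2+\delta\,\psi\circ\gamma.
\]
It is not identically $-\infty$, since $\gamma$ has Zariski dense image. At a point of $\gamma^{-1}(D)$, the function $n_k$ is moderate and $\eta\circ\gamma$ vanishes, so $u$ tends to $-\infty$. Thus $e^u$ is continuous on $\Delta^*$, and smooth where it is nonzero. At these points, \eqref{eq:curv} and \eqref{eq:upper} with $\eps=a/2$ give
\begin{equation}\label{eq:two}
dd^cu\geq c\,\gamma^*\big(\omega_A+|s_D|^{2\beta}\omega_{\log}\big),\qquad
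e^u\leq C\,|s_D\circ\gamma|^{a}\,|\gamma'|_{\log}^{2k}.
\end{equation}
In particular $u$ is subharmonic on $\Delta^*$.

If $k>0$, then \eqref{eq:two} shows that the curvature of $e^{u/k}|dt|^2$ is bounded above by a negative constant. By the Ahlfors--Schwarz lemma, this pseudometric is at most a multiple of the Poincar\'e metric of $\Delta^*$. So $u+k\log|t|^2$ is bounded above near $0$. If $k=0$, the same follows directly from \eqref{eq:two}.

\smallskip
\noindent\emph{Step 3: Finite area.}
The function $u+k\log|t|^2$ now extends subharmonically across $0$, so its Laplacian has finite mass near $0$. By \eqref{eq:two}, $\gamma^*\omega_A$ has finite integral near $0$. A holomorphic map of finite area from a punctured disc to a projective manifold extends across the puncture, by Bishop's theorem applied to its graph.
\end{proof}

\section{Algebraicity and boundedness: Proofs of Theorems~\ref{thm:bounded} and~\ref{thm:hyp}}\label{sec:proofs}

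\subsection{Proof of Theorem~\ref{thm:hyp}}
Let $X^c\to V$ and $\gamma\colon V\to\ol M$ be as in Proposition~\ref{prop:model}. Let $B$ be a smooth projective compactification of $V$ with simple normal crossing boundary $D$.

\smallskip
\noindent\emph{Step 1: The moduli map is algebraic.}
Near a smooth point of $D$, the map $\gamma$ is defined on $\Delta^*\times\Delta^{\dim V-1}$. By Proposition~\ref{prop:picard}, it extends across the origin on every slice $\Delta^*\times\{y\}$. A holomorphic map to a projective variety with this property extends meromorphically to the polydisc, by the Hartogs--Levi theorem (see \cite{Siu75}). It then extends meromorphically across the singular locus of $D$, which has codimension at least two in $B$. By Chow's theorem, $\gamma$ is algebraic.

\smallskip
\noindent\emph{Step 2: The family is algebraic.}
Pull back a finite scheme cover of $\ol\cM$ along $\gamma$, over $\ol M$. This gives a normal variety $V_1$, finite and surjective over $V$, and an algebraic stable family $\cY\to V_1$ with the same fibers as $X^c_{V_1}$.

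The analytic space $I=\Isom_{V_1}(X^c_{V_1},\cY)$ is finite, unramified and surjective over $V_1$. Its fibers have the same cardinalities as those of the algebraic group scheme $\Aut_{V_1}(\cY)$. So $I$ is a finite covering over a dense Zariski open subset of $V_1$. By the Riemann existence theorem of Grauert--Remmert, the normalization of a component of $I$ dominating $V_1$ is algebraic. Let $V_2\to V$ be its Galois closure, with group $G$. Then
\[
X^c\times_VV_2\simeq\cY_{V_2}.
\]

Each $\alpha\in G$ acts on the left-hand side. This action is a holomorphic section of the finite $V_2$-scheme $\Isom(\cY_{V_2},\alpha^*\cY_{V_2})$. The image of the section is an irreducible component, so the section is algebraic. Therefore $X^c=\cY_{V_2}/G$ is algebraic. This proves (1).

\smallskip
\noindent\emph{Step 3: Hyperbolicity.}
Compactify and resolve $X^c$ to obtain a fiber space $g\colon Y\to B$. Over $V$ it is bimeromorphic to $X$, so it has good reduction there. Its geometric generic fiber is of general type, and so has a good minimal model \cite{BCHM10}. If $\gamma$ is generically finite, then $\Var(g)=\dim B$, and (2) follows from Theorem~\ref{thm:viehweg}. \qed

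\subsection{Proof of Theorem~\ref{thm:bounded}}
We use the boundedness theorem of Kov\'acs--Lieblich. They state it under a degree bound for all maps to the stack. Ascher--Taji \cite[\S3]{AT24} observed that it applies to any set of families whose coarse moduli maps are bounded, and this is the form that we need.

\begin{theorem}[{\cite[\S2 and Thm.~1.7]{KL10}, \cite[\S3]{AT24}}]\label{thm:KL}
Let $\cM$ and $\Lambda$ be as in Set-up~\ref{setup:moduli}, and let $\mathfrak C$ be a set of morphisms from a smooth quasi-projective variety $V$ to $\cM$. Suppose that there is a constant $c$ with the following property. For each member of $\mathfrak C$, each smooth projective curve $C$ of genus $g_C$, each finite set $S\subset C$ and each morphism $C\setminus S\to V$, the induced map $\gamma_C\colon C\to\ol M$ satisfies
\[
\deg\gamma_C^*\Lambda\leq c\,(2g_C+|S|).
\]
Then there are a scheme $T$ of finite type and a morphism $T\times V\to\cM$ such that each member of $\mathfrak C$ is isomorphic to its restriction to some $\{t\}\times V$.
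\end{theorem}

Let $X\to V$ be a family of general type with fibers of dimension $n$ and volume $v$. By Theorem~\ref{thm:hyp}(1), $X^c$ defines a morphism $V\to\cM$. We verify the degree bound for these morphisms.

Given $C\setminus S\to V$, compactify and resolve the pullback of $X^c$ to obtain a fiber space $g\colon Y\to C$. Over $C\setminus S$ it is bimeromorphic to the pullback of $X$, which is a proper submersion. Hence $e_p=1$ for $p\notin S$, and
\[
\chi(g)\leq2g_C-2+|S|.
\]

Choose a cover $C'\to C$, of degree $d$, over which there are both a semistable model $g'\colon Y'\to C'$ and a stable model. The total space of the stable model has canonical singularities, so the two models have the same $m$-canonical direct image. The rank of this direct image is at most a number $r_0$ depending only on $n$ and $v$. By Set-up~\ref{setup:moduli}(2) and Theorem~\ref{thm:arakelov},
\[
\deg\gamma_C^*\Lambda=\frac{\ell}{d}\,\deg g'_*\omega^m_{Y'/C'}\leq\frac{\ell\,r_0\,nm}{2}\,\max\{0,\,2g_C-2+|S|\}.
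\]
Theorem~\ref{thm:KL} now shows that the families $X^c$ are bounded. Each $X$ is bimeromorphic to $X^c$ over $V$, which completes the proof. \qed

\noindent{\footnotesize The full entry for \cite{Ste76} is: J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976).}

\end{document}
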